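\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{compactness}{Compactness}

\newcommand{\BH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Path components in the space of framed hyperbolic 3-manifolds:\\ a proof without skinning maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zevenbergen proved that the framings of a symmetric infinite gluing of copies of an acylindrical $3$-manifold form a path component of the space $\mathcal H_\infty$ of framed infinite volume hyperbolic $3$-manifolds. In particular, $\mathcal H_\infty$ is not path connected. We give a simpler proof, which also removes the symmetry hypothesis. Its only deep input is Thurston's compactness theorem for a single piece. A pigeonhole argument and a degree computation take the place of Teichm\"uller theory, skinning maps and the covering theorem.
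\end{abstract}

\section{Introduction}

Let $\mathcal H$ be the space of pairs $(M,f)$, up to isometry, where $M$ is a complete connected oriented hyperbolic $3$-manifold and $f$ is a positively oriented orthonormal frame on $M$. It carries the geometric topology. Write $\mathcal H_\infty$ for the subspace where $M$ has infinite volume, and $\ell(M)$ for the \textit{leaf} consisting of all framings of a given $M$.

Zevenbergen \cite{ZEV} showed that $\mathcal H_\infty$ is connected but not path connected. Connectedness follows in a few lines from the density theorem for Kleinian groups, and we do not revisit it. Our subject is the main result of that paper \cite[Theorem D]{ZEV}. It concerns $(G,N)$-\textit{glued hyperbolic $3$-manifolds}, which are assembled from copies of a compact acylindrical manifold $N$, one for each vertex of a graph $G$ (see Section \ref{subsec-glued}). We prove it in the following form.

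\begin{introtheorem}\label{thm-main}
If $M$ is a $(G,N)$-glued hyperbolic $3$-manifold and $G$ is infinite, then $\ell(M)$ is a path component of $\mathcal H_\infty$.
\end{introtheorem}

In \cite{ZEV} the automorphism group of $G$ is also required to be transitive on vertices. We do not need this.

\begin{introcor}\label{cor-main}
The space $\mathcal H_\infty$ is not path connected.
\end{introcor}

Each $(G,N)$-glued manifold covers a closed manifold $Q$ obtained by gluing the boundary components of $N$ in pairs. Its fundamental group contains the normal closure $K$ of $\pi_1N$ in $\pi_1Q$. We deduce Theorem \ref{thm-main} from the rigidity of this one group.

\begin{introtheorem}\label{thm-rigid}
Any two discrete and faithful representations $K\to\PSL$ are conjugate by an isometry of $\BH^3$.
\end{introtheorem}

Here is the idea. Given such a representation, Thurston's compactness theorem provides for each conjugate of $\pi_1N$ a point of $\BH^3$ that its generators move a bounded distance. Interpolating between these points gives an equivariant map from the universal cover of $Q$ to $\BH^3$. By discreteness, the preimage of a ball consists of boundedly many bounded pieces. If one of the pieces maps onto a large ball, the pigeonhole principle shows that all preimages of the center lie close together. A closed surface in $\partial N$ forces the map to have nonzero degree, so such a piece always exists. The map is therefore a quasi-isometry, and Mostow's argument applies.

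The proof in \cite{ZEV} also goes through a rigidity statement, for symmetric gluings, which is credited there to Cremaschi and Yarmola. That statement is derived from a topological rigidity result of Souto and Stover, Canary's covering theorem, the Ahlfors--Bers parametrization, Thurston's bounded image theorem, and McMullen's contraction theorem for the skinning map. The argument is completed using Thurston's compactness theorem for arbitrarily large unions of pieces, and van der Waerden's theorem. Of these results we keep only the compactness theorem, applied to $N$ itself. Otherwise we use J{\o}rgensen's inequality and standard facts from the proof of Mostow rigidity. We use neither hyperbolization nor tameness.

Several ideas below come from earlier work. The outline of Section \ref{sec-paths} is Zevenbergen's \cite[Sections 4.2 and 4.3]{ZEV}: follow individual elements along a path, use compactness to stop them from escaping, and use countability to exclude extra elements. We prove everything that we need from it. Brock, Minsky, Namazi and Souto \cite{BMNS} obtain rigidity for infinite gluings with bounded combinatorics and large heights by comparing each hyperbolic metric with a fixed model. Our quasi-isometry is a coarse substitute for such a comparison. The rescaling argument in Section \ref{subsec-zoom} goes back to Mostow \cite{MOS}, and McMullen \cite[Chapter 2]{MCM} gave a version for manifolds with bounded injectivity radius. Our use of unique roots resembles an argument of J{\o}rgensen and Marden \cite{JM} on geometric limits. The step that replaces the skinning map is Section \ref{subsec-qi}.

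Section \ref{sec-background} collects background and two short lemmas on representations. Theorem \ref{thm-rigid} is proved in Section \ref{sec-rigidity}, and Theorem \ref{thm-main} and Corollary \ref{cor-main} in Section \ref{sec-paths}.

\section{Background}\label{sec-background}

\subsection{Kleinian groups and the geometric topology}\label{subsec-kleinian}

By a \textbf{Kleinian group} we mean a discrete torsion free subgroup of $\PSL$. The set $\mathcal D$ of Kleinian groups carries the metrizable Chabauty topology, in which $\Gamma_k\to\Gamma$ exactly when
\begin{enumerate}
\item[(C1)] every accumulation point of a sequence $\psi_k\in\Gamma_k$ lies in $\Gamma$, and
\item[(C2)] every element of $\Gamma$ is the limit of a sequence $\psi_k\in\Gamma_k$.
\end{enumerate}
Fix a frame at a point $O\in\BH^3$. Sending $\Gamma$ to $\BH^3/\Gamma$ with the projected frame is a homeomorphism $\mathcal D\to\mathcal H$ \cite[Section E.1]{BEN}. It identifies leaves with $\PSL$-conjugacy classes, which are path connected because $\PSL$ is.

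Two nontrivial elements of a Kleinian group commute if and only if they share a fixed point in $S^2_\infty$, and then they have the same fixed points. Hence roots in a Kleinian group are unique: $\alpha^k=\beta^k$ with $k\geq1$ implies $\alpha=\beta$. A nonabelian Kleinian group is nonelementary, and its centralizer in $\PSL$ is trivial.

Fix a left invariant Riemannian metric on $\PSL$.

\begin{lemma}\label{lem-discrete}
Let $R>0$, and let $\Gamma$ be a Kleinian group containing two noncommuting elements that each move a point $q$ at most $R$. Then the number of elements of $\Gamma$ that move $q$ at most $R$ is bounded in terms of $R$. If $q=O$, then distinct elements of $\Gamma$ are more than $\varepsilon$ apart, where $\varepsilon>0$ depends only on $R$.
\end{lemma}

\begin{proof}
Conjugate so that $q=O$. J{\o}rgensen's inequality \cite{JOR} states that
\[|\tr^2\gamma-4|+|\tr[\gamma,\alpha]-2|\geq1\]
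whenever $\langle\gamma,\alpha\rangle$ is discrete and nonelementary. For small $\varepsilon$, it fails for all $\gamma$ within $\varepsilon$ of the identity and all $\alpha$ in the compact set of elements moving $O$ at most $R$. Such a $\gamma\in\Gamma$ therefore commutes with both given elements, and is trivial. Left invariance gives the separation, and an $\varepsilon$-separated subset of a compact set has bounded size.
\end{proof}

We will also use the following standard part of the proof of Mostow rigidity; see \cite{MOS} or \cite{KAP}. Quasiconformal maps are allowed to reverse orientation.

\begin{fact}\label{fact-qc}
Every quasi-isometry of $\BH^3$ induces a quasiconformal homeomorphism $\varphi$ of $S^2_\infty$. This is compatible with composition and is unchanged by bounded perturbations. At almost every point, $\varphi$ is differentiable with invertible derivative. If the derivative is almost everywhere a similarity, then $\varphi$ is induced by an isometry.
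\end{fact}

\subsection{Glued manifolds}\label{subsec-glued}

We recall the construction from \cite{ZEV}. Let $N$ be a compact connected oriented $3$-manifold that is irreducible, atoroidal and acylindrical. Suppose that $\partial N$ has $2n>0$ components $\Sigma_1^\pm,\dots,\Sigma_n^\pm$, all incompressible and of negative Euler characteristic. Let $\tau$ be an orientation reversing involution of $\partial N$ exchanging each $\Sigma_j^-$ with $\Sigma_j^+$. Let $G$ be a connected directed graph with edges colored $1,\dots,n$, in which exactly one edge of each color enters, and exactly one leaves, each vertex. Take a copy of $N$ for each vertex. For each edge of color $j$, use $\tau$ to glue $\Sigma_j^-$ in the initial copy to $\Sigma_j^+$ in the terminal copy. The result $M$, with any complete hyperbolic metric, is a \textbf{$(G,N)$-glued hyperbolic $3$-manifold}.

Let $Q=N/\tau$, a closed oriented manifold, and set
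\[\Pi=\pi_1Q,\qquad H=\pi_1N\leq\Pi,\qquad K=\langle\, gHg^{-1}\mid g\in\Pi\,\rangle.\]
Fix a finite generating set $S$ of $H$. The natural map $M\to Q$ is a covering, and each component of the preimage of $\mathrm{int}\,N$ projects homeomorphically. So $\pi_1M$ contains every conjugate of $H$, that is,
\[K\leq\pi_1M.\]
In particular, $K$ is isomorphic to a Kleinian group when $M$ is hyperbolic. We assume from now on that $K$ has this property, since otherwise our theorems are vacuous.

\begin{lemma}\label{lem-groups}
\leavevmode
\begin{enumerate}
\item There is a finite symmetric generating set $T$ of $\Pi$ such that $H\cap uHu^{-1}$ is nonabelian for every $u\in T$.
\item An element $g\in\Pi$ is determined by the tuple $(gsg^{-1})_{s\in S}$.
\item If $G$ is infinite, then every $(G,N)$-glued hyperbolic $3$-manifold $M$ has infinite volume.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Pi$ is an iterated HNN extension of $H$ along the nonabelian groups $\pi_1\Sigma_j^\pm$. For (1), let $T$ consist of $S$, the stable letters, and their inverses.

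No $\pi_1\Sigma_j^\pm$ is all of $H$. Otherwise an essential loop in another boundary component would be freely homotopic into $\Sigma_j^\pm$, contradicting acylindricity. Hence $H$ fixes exactly one vertex of the Bass--Serre tree. The centralizer of $H$ fixes this vertex too, so it equals the center of $H$, which is trivial. This proves (2).

If $M$ had finite volume, then $\pi_1M$ would be finitely generated, so it would preserve a subtree with finite quotient. The quotient of the whole tree is $G$, so some vertex lies outside this subtree. Its stabilizer is a conjugate of $H$ contained in $\pi_1M$, and so also fixes the nearest vertex of the subtree. This contradiction proves (3).
\end{proof}

\subsection{Discrete and faithful representations}

For a group $A$, let $D(A)$ be the set of injective homomorphisms $A\to\PSL$ with Kleinian image, with the topology of pointwise convergence. By J{\o}rgensen's theorem \cite{JOR}, $D(H)$ is closed in $\mathrm{Hom}(H,\PSL)$. Since $N$ is acylindrical, we also have the following.

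\begin{compactness}[Thurston {\cite{THU}}]
Every sequence in $D(H)$ has a subsequence that converges in $D(H)$ after each term is conjugated by a suitable element of $\PSL$.
\end{compactness}

Consequently there is a constant $L$ such that for every $\sigma\in D(H)$, some point of $\BH^3$ is moved at most $L$ by all elements of $\sigma(S)$. We fix $L$ and call any such point a \textbf{center} of $\sigma$.

\begin{lemma}\label{lem-center}
Let $\alpha,\beta\in H$ be noncommuting and let $R>0$. There is a constant $C$ such that, for all $\sigma\in D(H)$, a point moved at most $R$ by both $\sigma(\alpha)$ and $\sigma(\beta)$ lies within $C$ of every center of $\sigma$. In particular, any two centers of $\sigma$ are a uniformly bounded distance apart.
\end{lemma}

\begin{proof}
Otherwise there are representations $\sigma_k$, with such points $q_k$ and centers $p_k$, for which $d(p_k,q_k)\to\infty$. By compactness we may assume $\sigma_k\to\sigma\in D(H)$. As $\alpha$ and $\beta$ are words in $S$, their images under $\sigma_k$ move both $p_k$ and $q_k$ a bounded distance. One of these two sequences accumulates at a point of $S^2_\infty$. This point is fixed by $\sigma(\alpha)$ and $\sigma(\beta)$, so $\alpha$ and $\beta$ commute, a contradiction.
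\end{proof}

\section{Rigidity}\label{sec-rigidity}

Give $Q$ any Riemannian metric, and let $X$ be its universal cover, with a basepoint $o$. Fix $\rho\in D(K)$. We will construct a $\rho$-equivariant quasi-isometry $X\to\BH^3$.

\subsection{An equivariant map}

For $g\in\Pi$, define $\rho_g\in D(H)$ by $\rho_g(\gamma)=\rho(g\gamma g^{-1})$, and choose a center $p_g$ of $\rho_g$. By making these choices on coset representatives, we arrange that $p_{\gamma g}=\rho(\gamma)p_g$ for all $\gamma\in K$.

For each $u\in T$, fix noncommuting $\alpha,\beta\in H\cap uHu^{-1}$. The element $\rho_g(\alpha)=\rho_{gu}(u^{-1}\alpha u)$ moves $p_{gu}$ a distance bounded independently of $g$, and so does $\rho_g(\beta)$. Lemma \ref{lem-center} then bounds $d(p_g,p_{gu})$. Thus $g\mapsto p_g$ is Lipschitz for the word metric on $\Pi$.

Choose an open ball $B=B(o,b)\subset X$ and a smooth function $\chi\geq0$ supported in $B$, such that the $\Pi$-translates of $\{\chi>0\}$ cover $X$. In the hyperboloid model, let $F(x)\in\BH^3$ be the point on the ray through
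\[\sum_{g\in\Pi}\chi(g^{-1}x)\,p_g.\]
The map $F:X\to\BH^3$ is smooth and $\rho$-equivariant, and $F(x)$ lies in the convex hull of the points $p_g$ with $x\in gB$. Hence there are constants $c$ and $\lambda$ such that
\begin{equation}\label{eq-lip}
d(F(x),p_g)\leq c\ \text{ for }x\in gB,\qquad d(F(x),F(y))\leq\lambda\, d(x,y)+\lambda\ \text{ for }x,y\in X.
\end{equation}
With $L'=L+2c$, it follows that
\begin{equation}\label{eq-move}
\rho(gsg^{-1})\text{ moves }F(x)\text{ at most }L'\text{ whenever }x\in gB\text{ and }s\in S.
\end{equation}

\begin{lemma}\label{lem-mult}
For each $R>0$ there is an integer $m(R)$ such that, for every $q\in\BH^3$, the set $F^{-1}(B(q,R))$ meets at most $m(R)$ of the balls $gB$. In particular, $F$ is proper, and each component of $F^{-1}(B(q,R))$ has diameter at most $2b\,m(R)$.
\end{lemma}

\begin{proof}
Suppose $gB$ meets this set. By \eqref{eq-move}, the elements $\rho(gsg^{-1})$, $s\in S$, move $q$ at most $L'+2R$. Two of them do not commute, so Lemma \ref{lem-discrete} bounds the number of all elements of $\rho(K)$ that move $q$ at most $L'+2R$. Since $\rho$ is injective, this bounds the number of possible tuples $(gsg^{-1})_{s\in S}$. Each tuple determines $g$, by Lemma \ref{lem-groups}(2).
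\end{proof}

\subsection{The map is a quasi-isometry}\label{subsec-qi}

The next lemma is the main step.

\begin{lemma}\label{lem-pigeon}
There are constants $R$ and $r$ with the following property. If $q\in\BH^3$ and some component $V$ of $F^{-1}(B(q,R))$ maps onto $B(q,R)$, then $F^{-1}(B(q,1))$ has diameter at most $r$.
\end{lemma}

\begin{proof}
Put $m=m(1)$ and $R=m(L'+2)+1$. Fix $h\in\Pi$ such that $hB$ meets $V$, and let $gB$ be any translate meeting $F^{-1}(B(q,1))$. It suffices to show that $h^{-1}g$ lies in a finite set independent of $q$.

Let $s\in S$ and $\gamma=gsg^{-1}$. By \eqref{eq-move}, $\rho(\gamma)$ moves $q$ at most $L'+2$. So for $0\leq j\leq m$ the point $\rho(\gamma)^jq$ lies in $B(q,R)$, and equals $F(x_j)$ for some $x_j\in V$. The $m+1$ points $\gamma^{-j}x_j$ all lie in $F^{-1}(q)$, which is covered by $m$ translates of $B$. Two of them lie in the same translate, and so
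\[d(\gamma^{j-i}x_i,x_j)\leq 2b\qquad\text{for some }0\leq i<j\leq m.\]
The diameter of $V$ is at most $2b\,m(R)$, so $\gamma^{j-i}$ moves $ho$ a distance bounded independently of $q$. In other words, $(h^{-1}\gamma h)^{j-i}$ lies in a fixed finite subset of $K$. Roots in $K$ are unique and $1\leq j-i\leq m$, so
\[h^{-1}\gamma h=(h^{-1}g)\,s\,(h^{-1}g)^{-1}\]
also lies in a fixed finite set. This holds for each $s\in S$, and Lemma \ref{lem-groups}(2) finishes the proof.
\end{proof}

As a proper map between connected oriented $3$-manifolds, $F$ has a degree. Each component of $F^{-1}(B(q,R))$ maps properly to $B(q,R)$, so it has a degree too, and these degrees sum to $\deg F$. A component of nonzero degree maps onto $B(q,R)$.

\begin{lemma}\label{lem-degree}
The degree of $F$ is nonzero.
\end{lemma}

\begin{proof}
Let $\Sigma\subset Q$ be the image of $\Sigma_1^+$. Let $P\subset X$ be a component of its preimage, and let $A\leq K$ be the stabilizer of $P$. The plane $P$ separates $X$ into two $A$-invariant sides; let $U$ be the closure of one of them. For $q\notin F(P)$, let $e(q)$ be the degree of $F|_U$ over $q$.

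Suppose $\deg F=0$. We claim that $e(q)=0$ whenever $d(q,F(P))>\max\{R,\lambda r+\lambda\}$. For such $q$, each component of $F^{-1}(B(q,R))$ lies on one side of $P$. If $e(q)\neq0$, then some component in $U$ has nonzero degree. Since $\deg F=0$, so does some component outside $U$. Thus $F^{-1}(q)$ has points on both sides of $P$, and by Lemma \ref{lem-pigeon} they are at most $r$ apart. A shortest path between them crosses $P$, so \eqref{eq-lip} gives $d(q,F(P))\leq\lambda r+\lambda$. This contradiction proves the claim.

Now $F$ descends to a proper map
\[\bar F:U/A\longrightarrow W=\BH^3/\rho(A),\]
whose domain has boundary $\Sigma$. The degree of $\bar F$ over the image of $q$ is $e(q)$, so it vanishes outside a compact subset of $W$. Choose a compact $3$-dimensional submanifold $W_0\subset W$ whose interior contains this subset and $\bar F(\Sigma)$, with $\bar F$ transverse to $\partial W_0$. The compact manifold $\bar F^{-1}(W_0)$ is bounded by $\Sigma$ and $\bar F^{-1}(\partial W_0)$, and the latter surface maps with total degree zero to each component of $\partial W_0$. Therefore $\bar F_*[\Sigma]=0$ in $H_2(W)$. But $\bar F|_\Sigma$ is a homotopy equivalence, since $\Sigma$ and $W$ are aspherical and it induces the isomorphism $\rho|_A$. This is a contradiction.
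\end{proof}

\begin{prop}\label{prop-qi}
The map $F$ is a surjective quasi-isometry.
\end{prop}

\begin{proof}
By Lemma \ref{lem-degree}, $F$ is onto and the hypothesis of Lemma \ref{lem-pigeon} holds at every $q$. Given $x,y\in X$, divide the geodesic from $F(x)$ to $F(y)$ into at most $d(F(x),F(y))+1$ segments of length less than $1$. Choose preimages of the division points, beginning with $x$ and ending with $y$. Consecutive preimages are at most $r$ apart, so $d(x,y)\leq r\,d(F(x),F(y))+r$. The opposite bound is in \eqref{eq-lip}.
\end{proof}

\subsection{Rescaling}\label{subsec-zoom}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Let $\rho,\rho'\in D(K)$, and let $F,F'$ be the quasi-isometries of Proposition \ref{prop-qi}. Compose $F'$ with a coarse inverse of $F$. By Fact \ref{fact-qc}, we obtain a quasiconformal map $\varphi$ with $\rho'=\varphi\rho\varphi^{-1}$. It suffices to show that the derivative $E$ of $\varphi$ is a similarity at each point where it exists and is invertible.

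After conjugating $\rho$ and $\rho'$, we may assume that the point is $0\in\C\cup\{\infty\}$ and that $\varphi$ fixes $0$ and $\infty$. Let $\delta_k(z)=z/k$. The homeomorphisms $\varphi_k=\delta_k^{-1}\varphi\delta_k$ converge uniformly on the sphere to the linear map $E$. Since $F$ is onto, we can choose $g_k\in\Pi$ with $\delta_kO\in F(g_kB)$. Put
\[\sigma_k=\delta_k^{-1}\rho_{g_k}\delta_k\in D(H).\]
By \eqref{eq-move}, the elements of $\sigma_k(S)$ move $O$ at most $L'$. So a subsequence of $\sigma_k$ converges to some $\sigma\in D(H)$. Each $\varphi_k$ conjugates $\sigma_k(H)$ into $\PSL$, and hence $E$ conjugates $\sigma(H)$ into $\PSL$.

The group $\sigma(H)$ is nonelementary, so it contains an element $\gamma$ that does not fix $\infty$. Choose a line $l\subset\C$ such that $\gamma(l)$ is a Euclidean circle. The ellipse $E(\gamma(l))=(E\gamma E^{-1})(E(l))$ is a M\"obius image of a line, so it is a circle. Thus $E$ is a similarity.
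\end{proof}

\begin{cor}\label{cor-normalizer}
For $\rho\in D(K)$, the normalizer of $\rho(K)$ in $\Isom(\BH^3)$ acts cocompactly on $\BH^3$. In particular, the limit set of $\rho(K)$ is $S^2_\infty$.
\end{cor}

\begin{proof}
For $g\in\Pi$, Theorem \ref{thm-rigid} gives an isometry $\nu_g$ with $\nu_g\rho(\gamma)\nu_g^{-1}=\rho(g\gamma g^{-1})$ for all $\gamma\in K$. It normalizes $\rho(K)$. The point $\nu_gp_1$ is a center of $\rho_g$, so it lies a bounded distance from $p_g$ by Lemma \ref{lem-center}. Since $F$ is onto, every point of $\BH^3$ is within $c$ of some $p_g$. This proves cocompactness. The convex hull of the limit set is invariant under the normalizer, so it is coarsely dense in $\BH^3$, and the last statement follows.
\end{proof}

\section{Paths}\label{sec-paths}

Let $\mathcal Z\subset\mathcal D$ be the set of Kleinian groups that contain a subgroup isomorphic to $K$. We will show that the conjugacy class of every group in $\mathcal Z$ is a path component of $\mathcal D$.

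\subsection{Groups containing $K$}

\begin{lemma}\label{lem-closed}
The set $\mathcal Z$ is closed in $\mathcal D$.
\end{lemma}

\begin{proof}
Fix $\rho\in D(K)$, and let $\Gamma_k\to\Gamma$ with $\Gamma_k\in\mathcal Z$. By Theorem \ref{thm-rigid}, $\Gamma_k$ contains $\psi_k\rho(K)\psi_k^{-1}$ for some isometry $\psi_k$. By Corollary \ref{cor-normalizer}, we may choose the sequence $\psi_k$ to be bounded. If $\psi$ is an accumulation point, then $\psi\rho(K)\psi^{-1}\leq\Gamma$ by (C1).
\end{proof}

\begin{lemma}\label{lem-countable}
For $\rho\in D(K)$, the union of all Kleinian groups containing $\rho(K)$ is countable.
\end{lemma}

\begin{proof}
Let $\psi\neq1$ belong to a Kleinian group $\Gamma\geq\rho(K)$, and fix noncommuting $\alpha,\beta\in\rho(K)$. For $j\geq0$, choose $\nu_j$ normalizing $\rho(K)$ so that the sequence $\psi^{-j}\nu_j$ is bounded. Conjugating the pair $(\alpha,\beta)$ by these isometries gives a bounded sequence in the discrete set $\Gamma\times\Gamma$. Two terms coincide, say those with indices $i<j$. Then $\psi^{j-i}$ conjugates $\nu_i(\alpha,\beta)\nu_i^{-1}$ to $\nu_j(\alpha,\beta)\nu_j^{-1}$.

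Both are noncommuting pairs in the countable group $\rho(K)$, and two such pairs determine at most one conjugating element of $\PSL$. So $\psi^{j-i}$ lies in a countable set depending only on $\rho$. Finally, $\psi^{j-i}$ has infinite order, and an element of infinite order in $\PSL$ has only countably many roots.
\end{proof}

\subsection{Following elements along a path}\label{subsec-tracks}

Let $t\mapsto\Gamma_t$ be a path in $\mathcal D$, defined on an interval $I$. Assume that for some $\varepsilon>0$, distinct elements of each $\Gamma_t$ are more than $\varepsilon$ apart. A \textbf{track} is a continuous map $w:J\to\PSL$, defined on a subinterval of $I$, with $w(t)\in\Gamma_t$ for all $t\in J$.

\begin{lemma}\label{lem-track}
Given $t\in I$ and $\psi\in\Gamma_t$, there is a unique maximal track $w:J\to\PSL$ with $w(t)=\psi$. Its domain $J$ is open in $I$. If $t_k\in J$ converges to $t_*\in I$ and the sequence $w(t_k)$ is bounded, then $t_*\in J$.
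\end{lemma}

\begin{proof}
By (C2), for $t'$ near $t$ the group $\Gamma_{t'}$ has an element within $\varepsilon/4$ of $\psi$. This is its only element within $\varepsilon/2$ of $\psi$, and by (C1) it depends continuously on $t'$. So tracks exist locally. At any time, two tracks either agree or are more than $\varepsilon$ apart. Hence two tracks that agree once agree on their common domain. This proves the first two statements.

For the last, pass to a subsequence so that $w(t_k)\to\psi_*$. Then $\psi_*\in\Gamma_{t_*}$ by (C1). The local track through $\psi_*$ agrees with $w$ at $t_k$ for large $k$, so it extends $w$ to $t_*$.
\end{proof}

Fix $t_0\in I$. Products and inverses of tracks are tracks. So the elements of $\Gamma_{t_0}$ whose maximal tracks are defined at $t$ form a subgroup, and evaluation at $t$ is a homomorphism $\rho_t$ from this subgroup to $\Gamma_t$. It is injective by the uniqueness in Lemma \ref{lem-track}.

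\subsection{Path components}

\begin{prop}\label{prop-local}
Let $t\mapsto\Gamma_t$ be a path in $\mathcal D$ with $\Gamma_{t_0}\in\mathcal Z$. Then $\Gamma_t$ is conjugate to $\Gamma_{t_0}$ in $\PSL$ for all $t$ near $t_0$.
\end{prop}

\begin{proof}
Identify $K$ with a subgroup of $\Gamma_{t_0}$. By (C2), for $t$ near $t_0$ the group $\Gamma_t$ contains two noncommuting elements in a fixed compact set. By Lemma \ref{lem-discrete}, Section \ref{subsec-tracks} therefore applies on a compact interval $I$ that is a neighborhood of $t_0$ in the domain of the path. Call a subgroup of $\Gamma_{t_0}$ \textit{tracked} if the maximal tracks of its elements are defined on all of $I$. Since $H$ is finitely generated, we may shrink $I$ so that $H$ is tracked.

We claim that if $gHg^{-1}$ is tracked and $u\in T$, then $H'=(gu)H(gu)^{-1}$ is tracked. Let $J$ be the common domain of the maximal tracks of the generators $(gu)S(gu)^{-1}$. It is an interval, open in $I$, and $\rho_t|_{H'}$ is discrete and faithful for $t\in J$. Choose noncommuting $\alpha,\beta\in gHg^{-1}\cap H'$. Their tracks are defined on the compact interval $I$, so $\rho_t(\alpha)$ and $\rho_t(\beta)$ move $O$ a bounded distance. Apply Lemma \ref{lem-center}, identifying $H'$ with $H$ by conjugation. It shows that the centers of $\rho_t|_{H'}$ stay a bounded distance from $O$, so the tracks of the generators are bounded on $J$. By Lemma \ref{lem-track}, $J$ is closed in $I$. Thus $J=I$, which proves the claim.

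Since $T$ generates $\Pi$, every conjugate of $H$ is tracked, and hence so is $K$. By Theorem \ref{thm-rigid}, for each $t\in I$ there is an isometry $\psi_t$ with
\[\rho_t(\gamma)=\psi_t\gamma\psi_t^{-1}\qquad\text{for all }\gamma\in K.\]
By Corollary \ref{cor-normalizer}, $K$ has four loxodromic elements whose attracting fixed points do not lie on a circle. The isometry $\psi_t$ sends these points to the attracting fixed points of their $\rho_t$-images, which vary continuously. So $\psi_t$ is unique and continuous in $t$. As $\psi_{t_0}=1$, we have $\psi_t\in\PSL$.

Each group $\psi_t^{-1}\Gamma_t\psi_t$ contains $K$. So for any maximal track $w$, the continuous map $t\mapsto\psi_t^{-1}w(t)\psi_t$ takes values in the countable set of Lemma \ref{lem-countable}, and is constant. In particular $w$ is bounded, and so it is defined on all of $I$ by Lemma \ref{lem-track}. Every element of every $\Gamma_t$ lies on a maximal track. We conclude that $\psi_t^{-1}\Gamma_t\psi_t=\Gamma_{t_0}$ for all $t\in I$.
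\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $t\mapsto\Gamma_t$, $t\in[0,1]$, be a path in $\mathcal D$ with $\BH^3/\Gamma_0=M$. Since $K\leq\pi_1M$, we have $\Gamma_0\in\mathcal Z$. The set of $t$ with $\Gamma_t\in\mathcal Z$ is closed by Lemma \ref{lem-closed} and open by Proposition \ref{prop-local}, so it is all of $[0,1]$. By Proposition \ref{prop-local} again, the conjugacy class of $\Gamma_t$ is locally constant, and hence constant. Thus no path leaves $\ell(M)$. This leaf is path connected, and it lies in $\mathcal H_\infty$ by Lemma \ref{lem-groups}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
By Millson \cite{MIL}, there is a closed oriented hyperbolic $3$-manifold containing an embedded, connected, orientable, nonseparating totally geodesic surface. Cutting along it gives a compact hyperbolic manifold $N$ with two totally geodesic boundary components, and such a manifold satisfies the hypotheses of Section \ref{subsec-glued}. The infinite cyclic cover $M$ dual to the surface is a $(G,N)$-glued hyperbolic $3$-manifold, with $G$ a bi-infinite line. The path component $\ell(M)$ contains no framing of $\BH^3$, so it is not all of $\mathcal H_\infty$.
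\end{proof}

\end{document}
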